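\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\sf E}}
\newcommand{\Pb}{{\sf P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large \bf Effect of identical noise on the stationary structures\\[4pt]
of a coupled map lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Simulations of coupled logistic maps driven by identical noise show a
power--law distribution of the lengths of {\it structures} (runs of sites
whose neighbouring values differ by at most $\delta$), with an exponent that
is smallest at an intermediate noise strength $W$. We derive the statistics
of these structures for the stationary state of a long but finite chain, in
the limit $\delta\to0$. The results hold for $W\ge1/2$, for any coupling
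$0<\varepsilon<1$, and for generic values of one boundary coefficient. The
number of structures of length $l$ is asymptotic to $\delta^{\kappa}$ times an
explicit function that decays as $l^{-1-\kappa}$, where $\kappa(W)$ is fixed
by an eigenvalue problem for a single noisy map. For the fully chaotic map we
prove that $\kappa$ has its minimum, and the average length its maximum, in
$1/2<W\le3/4$. For strong noise the exponent $1+\kappa$ tends to $3/2$ as the
chain grows. The limiting distribution of lifetimes decays at least
exponentially, so it is not a stretched exponential, and for $W\ge1$ we
obtain it in closed form.
\end{abstract}

\section{Introduction}

Extended chaotic systems often contain regions of order, and a random drive
can make such regions more common. A simple setting for this effect is a
coupled map lattice (CML) in which all sites receive the same random kick.
The kick does not itself change the difference between two sites, so whatever
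order it creates must come through the nonlinearity.

Roy and Amritkar (RA) \cite{RA1,RA2,RA3} simulated such a lattice of logistic
maps. They found that the number of structures of length $l$ behaves as
$n(l)\propto l^{-\alpha}$. The exponent was smallest near the noise strength
$W=0.6$, where the average length and the average lifetime had peaks, and they
named this {\it stochastic coherence}. They fitted the lifetimes by a
stretched exponential. They also found that the time needed for the whole
lattice to form one structure grows as a power of $1/\delta$. These findings
are numerical, and are supported by a qualitative argument about the stability
matrix.

Subsequent theory has dealt with other quantities. Kuramoto and Nakao \cite{KN}
traced power--law correlations in randomly forced assemblies to a random
multiplicative process. Baroni, Livi and Torcini \cite{BLT} studied the
synchronization of two copies of a noisy lattice. The closest rigorous results
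concern two trajectories of one random system, and are recalled in Section 2.
We know of no published derivation of the stationary distribution of lengths,
or of its optimum in $W$.

Here we derive both in the limit of small $\delta$ (Theorems 1 and 2):
\[
n(l)\propto l^{-\alpha}\quad(1\ll l\ll L),\qquad \alpha=1+\kappa(W),
\]
where $L$ is the lattice size and $\kappa$ has an interior minimum in $W$. The
distribution of lifetimes follows as well (Theorem 3). The full nonlinear
lattice is treated, and the coupling need not be weak.

Two restrictions should be stated at the outset. First, the coupling of one
end site must differ from RA's value, although by an arbitrarily small amount.
Second, $\delta\to0$ is taken at fixed $L$. The exponent $\alpha\approx2.2$
measured at $L=10^4$, $\delta=10^{-4}$ \cite{RA3} belongs to a different
regime, and we do not derive it.

The plan of the article is as follows. Section 2 treats a single noisy map and
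the exponent $\kappa$. Section 3 introduces the lattice and finds its
stationary distribution near the homogeneous states. Section 4 obtains the
lengths and lifetimes of structures, and Section 5 concludes.

\section{Effect of noise on a single map}

\subsection{Close encounters of trajectories}

Maritan and Banavar (MB) \cite{MB} added to the logistic map
$F(x)=\mu x(1-x)$ a noise uniform on $[-W,W]$, rejecting values that take the
variable out of $(0,1)$. They saw identically driven trajectories merge.
Pikovsky \cite{P2} pointed out that the Lyapunov exponent is positive, so that
the mergers are close encounters made permanent by finite precision.

The frequency of close encounters is governed by a moment of the expansion
factor. This idea goes back to Baxendale and Stroock \cite{BS} for stochastic
flows, and to Refs.~\cite{YOC,P1} for maps. It parallels the theorems of Kesten
\cite{Ke} and Goldie \cite{Go} on random recursions. Goverse, Homburg and Lamb
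\cite{GHL} considered random circle maps without critical points. They bounded
the stationary probability of an encounter within $\delta$ above and below by
multiples of $\delta^\kappa$, when $\kappa<1/2$, and named higher dimensions
and critical points as open directions. Our problem has both features, and we
need exact asymptotics together with the spatial profile of the encounter.

\subsection{The exponent $\kappa$}

Throughout, $W\ge1/2$ and $3.6<\mu\le4$. In the MB chain, $\xi_{t+1}$ is
uniform on $(F(\xi_t)-W,F(\xi_t)+W)\cap(0,1)$. This interval contains one half
of $(0,1)$, so the transition density is at most 2. Put $v_t=|2\xi_t-1|$, so
that $|F'(\xi_t)|=\mu v_t$. Then $v_t$ is a Markov chain on $[0,1]$ with
transition density
\begin{equation}
k(v,w)=\frac{1+{\bf 1}\{w\le\beta(v)\}}{1+\beta(v)},\qquad
\beta(v)=\min\{1,\;2W-1+2\min(Y,1-Y)\},
\end{equation}
where $Y=\mu(1-v^2)/4$.

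Fix a number $3.6\le\Lambda<4$, which will later be determined by the lattice.
For ${\rm Re}\,q<1$ define an operator on $C[0,1]$ by
\begin{equation}
T_qf(v)=\int_0^1k(v,w)(\Lambda w)^{-q}f(w)\,dw .
\end{equation}
Thus $T_q^n1(v_0)=\E M_n^{-q}$, where $M_n=\prod_{j=1}^n\Lambda v_j$.

The operator is compact, analytic in $q$, and continuous in norm in
$W,\mu,\Lambda$. For real $q$ its kernel is strictly positive. By the
Krein--Rutman theorem its spectral radius $\rho(q)$ is a simple eigenvalue,
with a positive eigenfunction $f_q$ and a positive left eigenmeasure. Hence
$T_q^n1$ lies between two constant multiples of $\rho(q)^n$, and $\ln\rho$ is
convex by H\"older's inequality.

For $0<q<1$ write $\sigma=(1-q)\Lambda^q$ and
$\omega(\beta)=\sigma(1+\beta)-\beta^{1-q}$. The function $\omega$ is convex,
with its minimum at $\beta=1/\Lambda$, and
\begin{equation}
T_q1=\frac{1+\beta^{1-q}}{\sigma(1+\beta)}\ge\frac1\sigma,\qquad
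\min\omega=\Lambda^q\Big(1-q-\frac q\Lambda\Big). \label{one}
\end{equation}
In particular, $\rho(q)<1$ whenever $\min\omega>1$.

\begin{lemma}
The equation $\rho(q)=1$ has exactly one root $\kappa$ in $(0,1)$. We have
$\kappa<1/2$, $\rho<1$ on $(0,\kappa)$, $\rho>1$ on $(\kappa,1)$ and
$\rho'(\kappa)>0$. The operator $I-T_z$ is invertible for
$0<{\rm Re}\,z\le\kappa$, $z\ne\kappa$.
\end{lemma}

\begin{proof}
We have $\rho(0)=1$ and $\rho(1/2)\ge2/\sqrt\Lambda>1$. Since
$\ln\Lambda>1+1/\Lambda$, we have $\min\omega>1$ for small $q>0$. Convexity now
gives the statements about real $q$.

For ${\rm Re}\,z<\kappa$ use $|T_z^nf|\le T_{{\rm Re}\,z}^n|f|$. Suppose that
$T_{\kappa+it}f=f\ne0$. Then $|f|\le T_\kappa|f|$, and integration against the
eigenmeasure shows that equality holds. So $f$ has no zeros and $w^{-it}f(w)$
has constant argument. Then $f=T_{\kappa+it}f$ also has constant argument,
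which forces $t=0$. Compactness gives invertibility.
\end{proof}

The root depends continuously on $W,\mu,\Lambda$. We write $\nu$ for the left
eigenmeasure of $T_\kappa$, normalized to be a probability. For $W\ge1$ we have
$\beta\equiv1$, and therefore
\begin{equation}
(1-\kappa)\Lambda^\kappa=1,\qquad \kappa\to\tfrac12\ \mbox{ as }\ \Lambda\to4.
\label{strong}
\end{equation}
For $W<1$ the inequality in Eq.~(\ref{one}) is strict on a set of positive
measure, so $\kappa(W)<\kappa(1)$.

\subsection{Dependence on the noise strength}

\begin{theorem}
Let $\mu=4$ and $3.99\le\Lambda<4$. Then $1/7<\kappa(W)<1/2$ for all $W\ge1/2$.
The function $\kappa(W)$ is smaller than $\kappa(1/2)$ immediately to the right
of $1/2$, strictly increasing on $[3/4,1]$, and constant for $W\ge1$. Its
minimum is therefore attained only in $1/2<W\le3/4$.
\end{theorem}

\begin{proof}
At $q=1/7$, Eq.~(\ref{one}) gives $\min\omega>1.2185\times0.8213>1$. Hence
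$\kappa>1/7$.

Now fix $W$ and put $q=\kappa(W)$, $f=f_\kappa$. By Eq.~(\ref{one}),
$\sigma\ge1$. The function $(1-q)4^q$ is concave with maximum $4/(e\ln4)$, so
\[
1\le\sigma\le\min(1+0.387\kappa,\;1.062).
\]
Define
\[
I(\beta)=\int_0^\beta(\Lambda w)^{-\kappa}f(w)\,dw,\qquad
\Phi(\beta)=\frac{I(1)+I(\beta)}{1+\beta}.
\]
At any noise strength, $T_\kappa f(v)$ equals $\Phi$ evaluated at the
corresponding $\beta(v)$. At the given strength, $\Phi(\beta(v))=f(v)$. Also
\begin{equation}
\Phi'(\beta)=\frac{(\Lambda\beta)^{-\kappa}f(\beta)-\Phi(\beta)}{1+\beta}.
\label{phip}
\end{equation}
The quantity $\sigma I(\beta)\beta^{\kappa-1}$ lies between $f_{\min}$ and
$f_{\max}$. Evaluating $\Phi(\beta(v))=f(v)$ where $f$ is largest gives
$f_{\max}\,\omega(\beta)\le\sigma I(1)$, and where $f$ is smallest it gives
$f_{\min}\,\omega(\beta)\ge\sigma I(1)$. The maximum of $\omega$ on $[0,1]$ is
$2\sigma-1$, and $\beta(v)$ ranges over $[2W-1,1]$ when $W\le1$. Thus
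\begin{equation}
G:=\frac{f_{\max}}{f_{\min}}\le\frac{2\sigma-1}{\min_{[2W-1,1]}\omega}.
\label{ratio}
\end{equation}

{\it The case $W=1/2$.} Here $\beta(v)=2\min(v^2,1-v^2)$. Raising $W$ by $t$
replaces $\beta$ by $\min(1,\beta+2t)$. This changes $T_\kappa$ by an operator
$\Delta T$ of norm $O(t^{1-\kappa})$. The simple eigenvalue 1 changes by
$\nu(\Delta Tf)/\nu(f)+O(\|\Delta T\|^2)$ \cite{Ka}, and the last term is
$o(t)$ because $\kappa<1/2$. Since $\Phi'$ is bounded below, Fatou's lemma shows
that the eigenvalue increases, and hence $\kappa$ decreases, provided that
\begin{equation}
\int\Phi'(\beta(v))\,\nu(dv)>0. \label{pos}
\end{equation}

From $\nu=\nu T_\kappa$ we see that $\nu$ has a density $d(v)v^{-\kappa}$ with
$d$ positive and nonincreasing. By Eq.~(\ref{phip}),
$\Phi'(\beta(v))\ge f_{\min}[(\Lambda\beta)^{-\kappa}-G]/(1+\beta)$. Let the
bracket vanish at $\beta_*=2v_*^2\le1/\Lambda$, and put
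$B(v)=\min(1,2v^2)\ge\beta(v)$. Then
\[
\frac{d(v)}{1+\beta}\big[(\Lambda\beta)^{-\kappa}-G\big]\ge
\frac{d(v_*)}{1+\beta_*}\big[(\Lambda B)^{-\kappa}-G\big].
\]
Indeed, for $v\le v_*$ the brackets are equal and nonnegative, and the left
prefactor is the larger. For $v>v_*$ the right side is negative. If the left
side is negative too, then $\beta>\beta_*$, so that its prefactor is the
smaller and its bracket the larger.

Thus (\ref{pos}) follows from
$(1-\kappa)\int_0^1(Bv)^{-\kappa}dv>\Lambda^\kappa G$. The left side is
infinite if $\kappa\ge1/3$. Otherwise, using $\kappa>1/7$, it equals
\[
1+\frac{2^{(1+\kappa)/2}\kappa}{1-3\kappa}\ge\frac{1-1.515\kappa}{1-3\kappa}.
\]
By Eqs.~(\ref{one}) and (\ref{ratio}),
$\Lambda^\kappa G\le(1+0.774\kappa)/(1-1.251\kappa)$. Cross--multiplying, it
suffices that $4.217\kappa^2>0.540\kappa$, which is true for $\kappa>1/7$.

{\it The case $3/4\le W<1$.} Now $\beta\ge1/2$. With $c=2^\kappa$,
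Eq.~(\ref{ratio}) gives $G\le(2\sigma-1)/(1.5\sigma-c/2)$. The expression
\[
0.998\,c\,(1.5\sigma-c/2)-(2\sigma-1)
\]
is affine in $\sigma$ and concave in $c$. It is positive at the four corners of
the rectangle $1\le\sigma\le1.062$, $1.104\le c\le1.415$, and hence throughout.
So $G<0.998\,c<(\Lambda/2)^\kappa$.

On $[2W-1,1]$ we have $\Phi\ge f_{\min}$, so Eq.~(\ref{phip}) gives $\Phi'<0$
there. At any larger noise strength, therefore, $T_\kappa f\le f$, with strict
inequality on a set of positive measure. The spectral radius is then below 1,
and the root moves to the right.
\end{proof}

\section{Coupled map lattice}

\subsection{The model}

Let $0<\varepsilon<1$. From a state $x\in[0,1]^L$ we form
\begin{align}
y(i)&=(1-\varepsilon)F(x(i))+\frac\varepsilon2\big[F(x(i-1))+F(x(i+1))\big],
\quad 1\le i<L,\\
y(L)&=(1-\varepsilon')F(x(L))+\varepsilon'F(x(L-1)),
\end{align}
with $x(0)=x(1)$. The next state is $x'(i)=y(i)+\eta$. RA's open boundary
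corresponds to $\varepsilon'=\varepsilon/2$.

The noise is uniform on $[-W,W]$, subject to $0<x'(i)<1$. Ref.~\cite{RA1} does
not say how this constraint is imposed on many sites, so we treat two natural
rules together. At each step draw independent values
$\eta^{(1)},\eta^{(2)},\ldots$, common to all sites.
\begin{itemize}
\item[(A)] The lattice uses the first value that is admissible for all sites.
For this rule we assume $\mu<4$.
\item[(B)] Each site uses the first value that is admissible for that site.
Here $\mu=4$ is allowed.
\end{itemize}
Sites that use the same value form a {\it group}. We say that a {\it split}
occurs if there is more than one group. Both rules define Feller chains and
have the following two properties. Here and below, $C$ and $c$ denote positive
constants that may depend on the parameters but not on the state or on
$\delta$.
\begin{itemize}
\item[(P1)] For each partition into groups, the shifts of the groups have a
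joint sub--probability density bounded by $C$.
\item[(P2)] A step can be coupled with an MB step $x(L)\to\xi$ so that, except
with probability at most $C\max_i|y(i)-F(x(L))|$, there is no split and
$x'(L)=\xi$.
\end{itemize}
For (P1), note that under (A) the admissible interval has length at least
$1-\mu/4$. Under (B), each successive value that is used is uniform on the
union of the intervals of the sites still waiting, and this union has length at
least $1/2$. For (P2), compare the endpoints of these intervals with those of
the MB interval.

\subsection{Evolution of the gradient}

Write $\nabla x(i)=x(i+1)-x(i)$ for the $L-1$ bonds, and let $g=\nabla y$. Then
$g=J\nabla F(x)$. Here $J$ is the symmetric tridiagonal matrix with
off--diagonal entries $\varepsilon/2$ and diagonal entries $1-\varepsilon$,
except that the last diagonal entry is $1-\varepsilon/2-\varepsilon'$. Its
largest eigenvalue $a$ and the corresponding unit eigenvector $e$ are
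\begin{equation}
a=1-\varepsilon+\varepsilon\cos\theta,\qquad e_i\propto\sin i\theta,\qquad
\sin L\theta=\Big(1-\frac{2\varepsilon'}\varepsilon\Big)\sin(L-1)\theta .
\label{mode}
\end{equation}
For $0\le\varepsilon'\le\varepsilon/2$ the relevant root lies in
$[\pi/(2L-1),\pi/L]$. For $\varepsilon/4\le\varepsilon'\le\varepsilon/2$ it
lies in $[\pi/(L+1),\pi/L]$. All eigenvalues of $J$ are at least
$1-2\varepsilon$.

For a vector $g$, let $z$ be the profile with $\nabla z=g$ and $z(L)=0$. Put
$\Gamma(g)=\nabla(z^2)$ and $Q(g)=\ip e{\Gamma(g)}$. Since $F$ is quadratic,
the next gradient is exactly
\begin{equation}
g'=J\big[D\tilde g-\mu\Gamma(\tilde g)\big],\qquad
D=F'(x'(L)),\quad \tilde g=\nabla x'. \label{step}
\end{equation}
Without a split, $\tilde g=g$. In general $\tilde g-g$ is a linear function of
the {\it offsets}, that is, the shifts of the groups relative to the group of
site $L$.

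\begin{lemma}
For all but finitely many $\varepsilon'\in[0,\varepsilon/2]$, the matrix $J$ is
invertible and there is an $m$ such that
$\sum_{k<m}|Q(J^kg)|\ge c\|g\|^2$ for all $g$.
\end{lemma}

\begin{proof}
The eigenvalues $a_j$ of $J$ are simple. They and the eigenvectors $e^{(j)}$
are analytic in $\varepsilon'$, and
$da_j/d\varepsilon'=-(e^{(j)}_{L-1})^2<0$. So, with finitely many exceptions,
the numbers $|a_j|$ are distinct and nonzero.

Summation by parts gives $Q(g)=-\sum_{i<L}(e_i-e_{i-1})z(i)^2$, with $e_0=0$.
At $\varepsilon'=0$ we have $\theta=\pi/(2L-1)$, so $e_i$ increases with $i$ and
$Q$ is negative definite. The analytic functions $Q(e^{(j)})$ of $\varepsilon'$
therefore have finitely many zeros, which we also exclude.

Given $g\ne0$, choose $j$ with the largest $|a_j|$ among the modes present in
$g$. Then $a_j^{-2k}Q(J^kg)\to\ip{e^{(j)}}g^2Q(e^{(j)})\ne0$. Compactness of the
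unit sphere completes the proof.
\end{proof}

RA's value $\varepsilon'=\varepsilon/2$ is one of the exceptions, because
mirror--symmetric profiles then stay symmetric and never excite $e$.

\medskip\noindent
{\bf Standing assumptions.} We take
$\varepsilon'\in[\varepsilon/4,\varepsilon/2]$ outside the finite set of Lemma
2. We take $L\ge4$ large enough that $a>|1-2\varepsilon|$ and
\begin{equation}
\Lambda:=\mu a\ge3.6 .
\end{equation}
The exponent $\kappa$ is that of Section 2 for this $\Lambda$. For example,
$\mu=4$, $\varepsilon=0.6$ and any $L\ge45$ satisfy these inequalities, and
also the condition $\Lambda\ge3.99$ of Theorem 1.
\medskip

Let $a_*<a$ be the largest modulus of the other eigenvalues. We put
\[
u=\ip eg,\qquad g^\perp=g-ue,\qquad v=|2x(L)-1| .
\]
Since $J$ is invertible, the exceptional probability in (P2) is at most
$C\|g\|$. A stationary law $\pi$ will be called {\it unsynchronized} if
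$\pi(g=0)=0$. This is equivalent to giving no weight to the homogeneous states.

\subsection{Noise and cancellations}

A bond could be small by accident while the lattice is far from homogeneous. We
now bound the probability of such accidents.

Let $0<s<1/2$, and let $P$ be a polynomial of degree at most two in each of its
variables. On a fixed bounded box,
\begin{equation}
\int|P|^{-s}\le C|b|^{-s}\qquad\mbox{for each coefficient $b$ of $P$.}
\label{poly}
\end{equation}
For one variable, factorize $P$. The largest coefficient is comparable to the
leading one times $\prod\max(1,|r|)$, the product being over the roots $r$. On
the box, $|t-r|\ge c\max(1,|r|)\min(1,|t-{\rm Re}\,r|)$. The Cauchy--Schwarz
inequality and $2s<1$ then give (\ref{poly}). For several variables, integrate
them one at a time.

For a vector $\psi$ write $\psi_k=a^{-k}J^k\psi$. Let $\Psi$ consist of $e$ and
all the vectors $({\bf 1}_i/e_i)_k$, $k\ge0$, where ${\bf 1}_i$ is the $i$th
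coordinate vector. The set $\Psi$ is bounded and is preserved by
$\psi\to\psi_1$. Moreover $\psi_n\to e$ uniformly on $\Psi$. By Lemma 2 there is
an $n_0>m$ such that
\begin{equation}
\sum_{k<m}|\ip{\psi_{n-k}}{\Gamma(J^kg)}|\ge c\|g\|^2
\qquad(n\ge n_0,\ \psi\in\Psi), \label{nd}
\end{equation}
with $c$ independent of $n$. Put $N_\psi(g)=|\ip\psi g|+\|g\|^2$.

\begin{lemma}
Let $0<s<1/2$. For any initial state, any linear or quadratic form $A$, and any
vector $\psi$,
\begin{gather}
\E|A(\tilde g)|^{-s}\le C|A(g)|^{-s},\qquad
\E|A(g')|^{-s}\le C|A(Jg)|^{-s}, \label{sb1}\\
\E|\ip\psi{g'}|^{-s}\le C|\ip{J\psi}{\Gamma(g)}|^{-s}. \label{sb2}
\end{gather}
For $n\ge n_0$ and $\psi\in\Psi$, the gradient $g_n$ after $n$ steps satisfies
\begin{equation}
\E|\ip\psi{g_n}|^{-s}\le C_nN_{\psi_n}(g)^{-s}. \label{sb3}
\end{equation}
\end{lemma}

\begin{proof}
By (P1), an expectation is at most $C$ times a sum, over partitions, of Lebesgue
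integrals over $D$ and the offsets. As a polynomial in the offsets,
$A(\tilde g)$ has degree at most two and constant term $A(g)$. So
Eq.~(\ref{poly}) gives the first bound.

By Eq.~(\ref{step}), $A(g')$ is a polynomial in $D$ of degree at most two, with
top coefficient $A(J\tilde g)$. If $A=\ip\psi\cdot$, its constant term is
$-\mu\ip{J\psi}{\Gamma(\tilde g)}$. Integrating first over $D$, and then over
the offsets as before, gives the next two bounds.

Applying (\ref{sb1}) $n$ times bounds the left side of (\ref{sb3}) by
$C_n|\ip{\psi_n}g|^{-s}$. Alternatively, working backwards in time, we may apply
(\ref{sb1}) $n-k-1$ times, then (\ref{sb2}) once, and then (\ref{sb1}) $k$ times
to the resulting quadratic form. This gives the bound
$C_n|\ip{\psi_{n-k}}{\Gamma(J^kg)}|^{-s}$. Take the best of these bounds and
use (\ref{nd}).
\end{proof}

\subsection{Alignment with the slowest mode}

We next show that a small bond almost always comes from a small multiple of
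$e$. Fix $\kappa<s_0<s_1<1/2$ and let $\gamma=1-s_0/s_1$. Choose $p>0$ and then
$q$ so that
\begin{equation}
p<\kappa,\quad \kappa+2p<s_0,\quad 2p<\gamma,\qquad
\kappa<q<\kappa+\frac p2,\quad \rho(q)\Big(\frac{a_*}a\Big)^p<1 .
\label{choice}
\end{equation}
Put $s=q+p<s_0$ and $H(g)=\|g^\perp\|+\|g\|^{3/2}$. We shall use two elementary
facts. By H\"older's inequality, for any event $B$,
\begin{equation}
\E|Z|^{-s_1}\le C\quad\Longrightarrow\quad
\E\big[|Z|^{-r};B\big]\le C\,\Pb(B)^\gamma\qquad(0\le r\le s_0).
\label{hold}
\end{equation}
Also, since $g$ is bounded and $|\ip\psi g|\le C\|g\|$ for $\psi\in\Psi$,
\begin{equation}
\|g\|^\gamma\le C\|g\|^{p/2}\le C\big(H/|\ip\psi g|\big)^p. \label{elem}
\end{equation}

\begin{proposition}
Unsynchronized stationary laws exist. In fact, every limit point of the
time--averaged distribution from a state with $g\ne0$ is one. Every such law
satisfies
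\begin{equation}
\E_\pi\big[\,|\ip\psi g|^{-q-p}H(g)^p\,\big]<\infty\qquad(\psi\in\Psi).
\label{key}
\end{equation}
\end{proposition}

\begin{proof}
Let $U_\psi=N_\psi^{-s}H^p$. We shall find $n\ge n_0$ such that, for all
$\psi\in\Psi$ and all states with $g\ne0$,
\begin{equation}
\E\big[|\ip\psi{g_n}|^{-s}H(g_n)^p\big]\le\tfrac12U_{\psi_n}(g)+C.
\label{drift}
\end{equation}
By (\ref{sb3}), the left side is bounded when $\|g\|$ is bounded below. So it is
enough to study its ratio to $U_{\psi_n}(g)$ along sequences of states, and of
vectors $\psi$, for which $\|g\|\to0$.

Fix $n$ and write $N=N_{\psi_n}(g)$. Couple the $n$ steps with an MB chain
$\xi_1,\ldots,\xi_n$ by (P2). The coupling fails with probability at most
$C_n\|g\|$. By (\ref{sb3}) with exponent $s_1$, and by (\ref{hold}), failure
contributes at most $C_n\|g\|^{\gamma-3p/2}\to0$ to the ratio.

Suppose that the coupling succeeds. Put $D_k=F'(\xi_k)$ and
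$\Pi_k=D_1\cdots D_k$, so that $M_k=a^k|\Pi_k|$. Iterating Eq.~(\ref{step})
gives
\[
g_n=\Pi_nJ^ng-\mu\sum_{k=0}^{n-1}\Pi_k^2\,\frac{\Pi_n}{\Pi_{k+1}}\,
J^{n-k}\Gamma(J^kg)+O(\|g\|^3),
\]
with an error uniform in the noise. Consequently
\begin{gather*}
\frac{\ip\psi{g_n}}N=a^n\Pi_nZ+O(\|g\|),\qquad
Z=b-\sum_{k=0}^{n-1}c_k\frac{\Pi_k}{D_{k+1}},\\
\frac{H(g_n)}{H(g)}\le\Big(\frac{a_*}a\Big)^nM_n+M_n^{3/2}+O(\|g\|^{1/2}).
\end{gather*}
Here $b=\ip{\psi_n}g/N$ and
$c_k=\mu a^{-k}\ip{\psi_{n-k}}{\Gamma(J^kg)}/N$. These coefficients are bounded.
By (\ref{nd}), $|b|+\sum_{k<m}|c_k|\ge c$, with $c$ independent of $n$.

Pass to a subsequence along which the coefficients and $x(L)$ converge. The
bound (\ref{sb3}) with exponent $s_1$ gives uniform integrability. So the upper
limit of the ratio is at most
\begin{equation}
\Big(\frac{a_*}a\Big)^{pn}\E\big[M_n^{-q}|Z|^{-s}\big]
+\E\big[M_n^{-(q-p/2)}|Z|^{-s}\big]. \label{lim}
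\end{equation}

For fixed $D_{m+1},\ldots,D_n$, the product $\Pi_mZ$ is a polynomial in
$D_1,\ldots,D_m$ of degree at most two in each variable. The numbers $b$ and
$-c_0,\ldots,-c_{m-1}$ are the coefficients of distinct monomials, and the
remaining terms combine into a multiple of $\Pi_m^2$. For $0<r\le s$,
\[
M_n^{-r}|Z|^{-s}\le C\,|\Pi_mZ|^{-s}(M_n/M_m)^{-r}.
\]
The transition density of the MB chain is at most 2. At the cost of a factor
$2^{m+1}$ we may therefore take $\xi_1,\ldots,\xi_{m+1}$ to be independent and
uniform. Integrating over the first $m$ of them by (\ref{poly}) gives
\[
\E\big[M_n^{-r}|Z|^{-s}\big]\le C\rho(r)^n,
\]
with $C$ independent of $n$. By (\ref{choice}), and since $0<q-p/2<\kappa$, both
terms in (\ref{lim}) tend to zero as $n\to\infty$. This proves (\ref{drift}).

We have $U_\psi\le|\ip\psi g|^{-s}H^p$ and $U_\psi\le C\|g\|^{-2s}$. So
(\ref{drift}) can be iterated, and gives
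\[
\E\big[|\ip\psi{g_{kn}}|^{-s}H(g_{kn})^p\big]\le C2^{-k}\|g\|^{-2s}+C .
\]
To obtain (\ref{key}), truncate the integrand at a constant, average over $\pi$,
let $k\to\infty$, and remove the truncation.

Finally, (\ref{drift}) and (\ref{sb3}) bound $\E\,U_e(g_t)$ uniformly in
$t\ge n_0$, and $U_e\ge c\|g\|^{-(q-p/2)}$. Limit points of the time averages
are stationary by the Feller property, and this bound makes them
unsynchronized.
\end{proof}

\subsection{Distribution of the amplitude}

The next argument is a transform version of Goldie's implicit renewal method
\cite{Go}. It uses two classical theorems \cite{Wi} on the Laplace transform
$\int e^{-zt}dS(t)$ of a nondecreasing function $S$ on a half--line. By Landau's
theorem, the real point of the abscissa of convergence is a singularity. By the
Wiener--Ikehara theorem, $S(t)\sim Ae^t$ if the transform converges for
${\rm Re}\,z>1$ and, after subtraction of $A/(z-1)$, extends continuously to
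${\rm Re}\,z=1$.

\begin{proposition}
For every unsynchronized stationary law there is a constant $C_\pi>0$ such that,
for all $f\in C[0,1]$,
\begin{equation}
\lim_{\delta\to0}\delta^{-\kappa}\,\E_\pi\big[f(v);\,|u|\le\delta\big]
=C_\pi\,\nu(f). \label{amp}
\end{equation}
\end{proposition}

\begin{proof}
We may assume $f>0$. Let ${\cal M}_z(f)=\E_\pi[|u|^{-z}f(v)]$. By (\ref{key}),
this converges for ${\rm Re}\,z<q-p/2$. Consider the one--step defect
\[
d_z(x)=\E\big[|u'|^{-z}f(v')\,\big|\,x\big]-|u|^{-z}T_zf(v),
\]
for $z$ in a compact subset of the strip $0<r={\rm Re}\,z<q$.

When the coupling (P2) succeeds, $u'=au(D-t)$ with $t=\mu Q(g)/u$. The second
term of $d_z$ is the MB expectation with $t$ replaced by zero. Splitting the
integral at $|D|=2|t|$ gives
\[
\int_{-\mu}^\mu\big|\,|D-t|^{-z}-|D|^{-z}\big|\,dD\le C\min(1,|t|)^{1/2}
\le C(H/|u|)^p .
\]
By (\ref{sb1}) and (\ref{hold}), failure of the coupling contributes at most
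$C\|f\|\,|u|^{-r}\|g\|^\gamma$ to either term. With (\ref{elem}) we obtain
$|d_z|\le C\|f\|\,|u|^{-q-p}H^p$, which is integrable by (\ref{key}). Hence
$\Delta_z(f)=\E_\pi d_z$ is a bounded functional of $f$, analytic in the strip.

Stationarity gives ${\cal M}_z(f)={\cal M}_z(T_zf)+\Delta_z(f)$ for small
positive ${\rm Re}\,z$, that is,
\[
{\cal M}_z(f)=\Delta_z\big((I-T_z)^{-1}f\big).
\]
By Lemma 1, the right side is analytic for $0<{\rm Re}\,z\le\kappa$, except for
at most a simple pole at $\kappa$. Its polar part is
\[
\frac{\kappa\,C_\pi\,\nu(f)}{\kappa-z},\qquad
C_\pi=\frac{\Delta_\kappa(f_\kappa)}{\kappa\rho'(\kappa)\,\nu(f_\kappa)} .
\]
By Landau's theorem ${\cal M}_z(f)$ converges for ${\rm Re}\,z<\kappa$, and so
$C_\pi\ge0$. The function
$S(t)=\E_\pi[|u|^{-\kappa-1}f(v);\,|u|\ge e^{-t}]$ has transform
${\cal M}_{\kappa+1-z}(f)$. Thus $e^{-t}S(t)\to\kappa C_\pi\nu(f)$, and an
integration by parts gives (\ref{amp}).

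It remains to exclude $C_\pi=0$. In that case Landau's theorem would give
$\E_\pi\|g\|^{-r}\le\E_\pi|u|^{-r}<\infty$ for some $r\in(\kappa,1/2)$. When the
coupling succeeds, $\|g'\|\le(\Lambda v'+C\|g\|)\|g\|$. Since $\rho(r)>1$, there
is a $\rho_1>1$ such that, for small $\|g\|$,
\[
\E\big[\|g'\|^{-r}f_r(v')\big]\ge\rho_1\|g\|^{-r}f_r(v).
\]
For large $K$, the function $V=(\|g\|^{-r}f_r(v)-K)_+$ therefore satisfies
$\E V(x')\ge\rho_1V(x)$ at every state with $g\ne0$. Stationarity and
$\E_\pi V<\infty$ force $\E_\pi V=0$. So $\|g\|$ would be bounded below,
$\pi$--almost surely.

This is impossible. The range $R=\max y-\min y$ is almost surely less than 1.
Since $W\ge1/2$, with positive probability the noise centres this range, without
a split, within any given distance $h$ of $1/2$. The next range is then at most
$(R+2h)^2$. Repeating this makes $\|g\|$ arbitrarily small with positive
probability.
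\end{proof}

\section{Noise and stochastic coherence in CML}

Call bond $i$ {\it coherent} if $|\nabla x(i)|\le\delta$. A structure of length
$l\ge2$ is a maximal run of $l$ sites joined by coherent bonds. In this section
the standing assumptions hold, either rule (A) or rule (B) is used, and $\pi$ is
any unsynchronized stationary law.

\subsection{Lengths of structures}

Let $n_\delta(l)$ be the expected number of structures of length $l$ at a given
time. With $\theta$ from Eq.~(\ref{mode}), put $S_j=(\sin j\theta)^{-\kappa}$
for $1\le j<L$.

\begin{theorem}
There is a constant $K_\pi>0$ such that
$\delta^{-\kappa}n_\delta(l)\to K_\pi\,n(l)$ as $\delta\to0$, where
\begin{equation}
n(l)=(S_{l-1}-S_l)_++(S_{L-l+1}-S_{L-l})_+\quad(2\le l<L),\qquad
n(L)=\min_jS_j . \label{law}
\end{equation}
In particular, for $2\le l\le L/4$,
\begin{equation}
n(l)=2\kappa\,\theta^{-\kappa}\,l^{-1-\kappa}
\big[1+O(1/l)+O(l^2/L^2)\big]. \label{power}
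\end{equation}
\end{theorem}

\begin{proof}
We first show that, for each bond $i$,
\begin{equation}
\Pb_\pi\big(\{|\nabla x'(i)|\le\delta\}\;\triangle\;\{|u|e_i\le\delta\}\big)
=o(\delta^\kappa). \label{same}
\end{equation}
The vectors $\nabla x'=\tilde g$ and $g$ differ only after a split. By Markov's
inequality, (\ref{sb1}) and (\ref{hold}), the probability of a split together
with $|g(i)|\le\delta$ or $|\tilde g(i)|\le\delta$ is at most
\[
C\delta^q\,\E_\pi\big[|g(i)|^{-q}\|g\|^\gamma\big].
\]
This is $O(\delta^q)$ by (\ref{elem}) and (\ref{key}). So we may replace
$\nabla x'$ by $g$.

For fixed $h,K>0$ and $\psi\in\Psi$, Eq.~(\ref{key}) also gives
\begin{equation}
\pi\big(|\ip\psi g|\le K\delta,\ \|g^\perp\|>h\delta\big)=O(\delta^q).
\label{align}
\end{equation}
Apply this with $\psi=e$ and $\psi={\bf 1}_i/e_i$. Outside these two events, the
conditions $|g(i)|\le\delta$ and $|u|e_i\le\delta$ can disagree only if
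$\big||u|e_i-\delta\big|\le h\delta$. By Proposition 2 this has probability at
most $(Ch+o(1))\delta^\kappa$. Since $q>\kappa$ and $h$ is arbitrary,
(\ref{same}) follows.

Thus, up to probability $o(\delta^\kappa)$, the coherent bonds are those with
$R\sin i\theta\le1$, where $R$ is a fixed multiple of $|u|/\delta$. By
Proposition 2,
\[
\pi(R\le r)\sim K_\pi\delta^\kappa r^\kappa .
\]
The sequence $\sin i\theta$ is unimodal, so the coherent bonds either fill the
lattice or form runs at its ends. The left run has exactly $l$ sites when
$\sin(l-1)\theta\le1/R<\sin l\theta$. This gives the first term of
Eq.~(\ref{law}). The right run and the full lattice give the other two
expressions.

Finally, $\sin(L-j)\theta=\sin(j\theta+\chi)$ with
$\chi=\pi-L\theta\in[0,\theta]$. Expanding the sines gives Eq.~(\ref{power}).
\end{proof}

The structures thus sit at the extrema of the slowest mode. Their length is
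inversely proportional to its amplitude, and the power law of the amplitude
becomes a power law in space, with $\alpha=1+\kappa$. By Eq.~(\ref{strong}), for
$\mu=4$ and $W\ge1$ we have $\alpha\to3/2$ as $L\to\infty$, whatever the
coupling.

\subsection{Average length}

Let $\bar l=\sum l\,n(l)/\sum n(l)$ be the limit of the average length as
$\delta\to0$.

\begin{corollary}
The average length is a strictly decreasing function of $\kappa$. For $\mu=4$
and $L\ge45$, the minimum of $\alpha$ and the maximum of $\bar l$ over $W\ge1/2$
occur at the same noise strengths, and these lie in $(1/2,3/4]$. Moreover
$\bar l$ is of order $L^{1-\kappa}$.
\end{corollary}

\begin{proof}
For $0<R\le1/\sin\theta$, let $j(R)$ be the number of structures and
$\lambda(R)$ their mean length. Then $\bar l$ is the mean of $\lambda$ under the
probability density proportional to $j(R)R^{\kappa-1}$.

As $R$ grows, there is first one structure of length $L$, then there are two
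shrinking structures, and finally there is one of length 2. The last statement
uses $\chi\le\theta$. So $\lambda$ is nonincreasing and not constant, and
$d\bar l/d\kappa={\rm Cov}(\lambda,\ln R)<0$.

For $\mu=4$ and $L\ge45$ we have $\Lambda\ge4\cos(\pi/45)>3.99$, so Theorem 1
applies. By Eq.~(\ref{law}), $\sum n(l)$ is of order $L^\kappa$ and
$\sum l\,n(l)$ is of order $L$.
\end{proof}

This is stochastic coherence, and the interval obtained contains the value $0.6$
seen by RA. For $\mu=4$ the statement refers to rule (B). By continuity of
$\kappa$, an interior optimum persists under either rule for $\mu$ slightly
below 4.

\subsection{Lifetimes}

Fix a nonempty set of bonds, and let $E_t$ be the event that all of them are
coherent at time $t$. A single end bond describes the life of the structure at
that end. The set of all bonds describes coherence of the full lattice. A
lifetime $\tau$ is the length of a maximal run of times at which $E_t$ holds.
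Counting runs by their last step gives
\begin{equation}
\Pb(\tau>n)=\frac{\Pb_\pi(E_0\cap\cdots\cap E_n\setminus E_{n+1})}
{\Pb_\pi(E_0\setminus E_1)} . \label{life}
\end{equation}
For the chain of Section 2 with $v_0$ distributed as $\nu$, and with $M_0=1$,
put
\[
p_n=\E\min_{0\le k\le n}M_k^{-\kappa}.
\]

\begin{theorem}
As $\delta\to0$, runs occur at a rate asymptotic to a positive multiple of
$\delta^\kappa$. For every choice of the bonds,
\begin{equation}
\Pb(\tau>n)\to\frac{p_n-p_{n+1}}{1-p_1},\qquad
\bar\tau\to\frac1{1-p_1}. \label{tau}
\end{equation}
The limiting tail is at most $C_r\rho(r)^n$ for each $r\in(0,\kappa)$, and so
decays at least exponentially. The limiting mean is larger for $1/2\le W<1$ than
for $W\ge1$. For $W\ge1$ it equals $\Lambda(1-\kappa)/\kappa$, and
\begin{equation}
\lim_{\delta\to0}\Pb(\tau>n)
=\Lambda\,\E\Big(1-\frac{X_{n+1}}{n+1}\Big)_+
\sim{\rm const.}\times n^{-3/2}\Big(\frac{e\ln\Lambda}\Lambda\Big)^n,
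\label{exact}
\end{equation}
where $X_j$ is a Poisson variable of mean $j\ln\Lambda$ and the last relation
holds as $n\to\infty$.
\end{theorem}

\begin{proof}
By (\ref{same}) we may replace $E_t$ by $\{|u_t|\le\delta'\}$, where $\delta'$
is a fixed multiple of $\delta$. Condition on $E_0$. By Proposition 2,
$(|u_0|/\delta',v_0)$ converges to an independent pair $(R,v)$, with
$\Pb(R\le r)=r^\kappa$ on $[0,1]$ and $v$ distributed as $\nu$. By
(\ref{align}), $\|g_0\|\le2\delta'$ with probability tending to one. So (P2) and
Eq.~(\ref{step}) show that the ratios $|u_k/u_0|$ converge in law to $M_k$,
jointly with this pair. Hence
\[
\Pb_\pi(E_1\cap\cdots\cap E_n\,|\,E_0)\to
\Pb\big(R\max_{k\le n}M_k\le1\big)=p_n .
\]
For $0<r<\kappa$ we have $p_n\le\E M_n^{-r}\le C_r\rho(r)^n$, and $p_1<1$. This
gives the rate of runs, the first limit in (\ref{tau}), and the tail bound.

Summing Eq.~(\ref{life}) over $n$ gives
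$\bar\tau=[\Pb_\pi(E_0)-\Pb_\pi(\bigcap_{t\ge0}E_t)]/\Pb_\pi(E_0\setminus E_1)$.
Since $p_n\to0$, the second limit follows.

Next, $1-p_1=\E(1-(\Lambda v_1)^{-\kappa})_+$. The integrand is nondecreasing in
$v_1$, and is increasing in $\kappa$ where it is positive. Each law $k(v,\cdot)$
is stochastically no larger than the uniform law, and $\kappa(W)<\kappa(1)$ for
$W<1$. This proves the comparison of the means. For $W\ge1$, integration and
Eq.~(\ref{strong}) give $1-p_1=\kappa/(\Lambda(1-\kappa))$.

Let $W\ge1$ and $\ell=\ln\Lambda>1$. The depth $-\ln(RM_k)$ is a random walk
with increments ${\cal E}_k-\ell$, where the ${\cal E}_k=-\ln v_k$ are
independent exponential variables of mean one. The measure
$\kappa e^{-\kappa x}dx$ on the real line is invariant for this walk, because
$\E M_1^{-\kappa}=1$. Therefore $p_n-p_{n+1}$ is also the measure of the paths
that enter $[0,\infty)$ at time 0 and stay there until time $n$. By lack of
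memory, the depth on entry is another exponential variable ${\cal E}_0$. The
limit in (\ref{exact}) is thus
\[
\Pb\big({\cal E}_0+\cdots+{\cal E}_k\ge k\ell,\ 1\le k\le n\big)
=\Pb\big(X_k\le k,\ 1\le k\le n\big),
\]
where $X_k$ counts the points of a unit Poisson process in $[0,k\ell]$. Adding an
empty period at the start shows that this equals
$\Lambda\,\Pb(X_j<j,\ 1\le j\le n+1)$. By the ballot theorem \cite{Ta}, for sums
of independent, identically distributed nonnegative integers,
\[
\Pb(X_j<j,\ 1\le j\le k\,|\,X_k)=(1-X_k/k)_+ .
\]
This gives the equality in (\ref{exact}).

Finally, $\Pb(X_k=k-j)/\Pb(X_k=k)$ is at most $\ell^{-j}$ and tends to
$\ell^{-j}$ as $k\to\infty$. Stirling's formula gives
$\Pb(X_k=k)\sim(2\pi k)^{-1/2}(e\ell/\Lambda)^k$. The asymptotic form follows by
dominated convergence.
\end{proof}

For $\mu=4$, $W\ge1$ and large $L$, the mean lifetime tends to 4, and the decay
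factor in Eq.~(\ref{exact}) tends to $0.942\ldots$. The power $-3/2$ is the one
familiar from on--off intermittency \cite{HPH}. Combined with so slow an
exponential, it produces a curved graph on a log--linear plot, which may be why
a stretched exponential fitted RA's data.

The theorem also shows that the mean time between episodes of full lattice
coherence is asymptotic to a multiple of $\delta^{-\kappa}$. This is the
stationary counterpart of the power law found in Refs.~\cite{RA2,RA3} for the
time of the first such episode.

\section{Summary and conclusion}

We have found the stationary statistics of structures in a logistic CML with
identical noise, in the limit of a small structure parameter. They are
controlled by the exponent $\kappa(W)$ of a single noisy map. The abundance of
structures scales as $\delta^\kappa$, and their number falls with length as
$l^{-1-\kappa}$. For the fully chaotic map, $\kappa$ is smallest at a noise
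strength in $(1/2,3/4]$, and the average length, of order $L^{1-\kappa}$, is
largest there. The lifetimes are first--passage times of a random product, and
their limiting distribution decays at least exponentially.

Some cases remain open. We have not treated $W<1/2$, the exactly symmetric or
periodic boundary conditions, or rule (A) at $\mu=4$, where the admissible noise
can become arbitrarily small. For the mean lifetime we have proved an
enhancement over the strong--noise value, but not an interior maximum.

The main open problem is the opposite order of limits, in which $L\to\infty$
first and many structures coexist. The slowest mode takes about $L^2$ steps to
dominate, so we expect Eq.~(\ref{law}) to be accurate only when $\ln(1/\delta)$
is at least of that order. RA's simulations are far from this condition. In
their regime, the structure through a given site has a length whose tail
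exponent is $\alpha-2$, measured as about $0.22$ at $W=0.6$ \cite{RA3}. In ours,
the structure through an end site has tail exponent $\kappa$, which lies between
$1/7$ and $1/2$. Whether these two exponents coincide is a question that we have
not answered.

\begin{thebibliography}{99}

\bibitem{RA1} M. Roy and R. E. Amritkar, {\it Effect of noise on coupled chaotic
systems}, arXiv:chao-dyn/9806009.

\bibitem{RA2} M. Roy and R. E. Amritkar, Phys. Rev. E {\bf 55}, 2422 (1997);
arXiv:chao-dyn/9602006.

\bibitem{RA3} M. Roy and R. E. Amritkar, {\it Stochastic coherence in coupled
map lattices}, arXiv:chao-dyn/9806010.

\bibitem{KN} Y. Kuramoto and H. Nakao, Phys. Rev. Lett. {\bf 78}, 4039 (1997).

\bibitem{BLT} L. Baroni, R. Livi and A. Torcini, {\it Transition to stochastic
synchronization in spatially extended systems}, arXiv:nlin/0003010.

\bibitem{MB} A. Maritan and J. R. Banavar, Phys. Rev. Lett. {\bf 72}, 1451
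(1994).

\bibitem{P2} A. S. Pikovsky, Phys. Rev. Lett. {\bf 73}, 2931 (1994).

\bibitem{BS} P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields
{\bf 80}, 169 (1988).

\bibitem{YOC} L. Yu, E. Ott and Q. Chen, Phys. Rev. Lett. {\bf 65}, 2935 (1990).

\bibitem{P1} A. S. Pikovsky, Phys. Lett. A {\bf 165}, 33 (1992).

\bibitem{Ke} H. Kesten, Acta Math. {\bf 131}, 207 (1973).

\bibitem{Go} C. M. Goldie, Ann. Appl. Probab. {\bf 1}, 126 (1991).

\bibitem{GHL} V. P. H. Goverse, A. J. Homburg and J. S. W. Lamb, {\it
Intermittent two-point dynamics at the transition to chaos for random circle
endomorphisms}, arXiv:2503.08244.

\bibitem{Ka} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer,
Berlin, 1966).

\bibitem{Wi} D. V. Widder, {\it The Laplace Transform} (Princeton University
Press, 1941).

\bibitem{Ta} L. Tak\'acs, {\it Combinatorial Methods in the Theory of Stochastic
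Processes} (Wiley, New York, 1967).

\bibitem{HPH} J. F. Heagy, N. Platt and S. M. Hammel, Phys. Rev. E {\bf 49},
1140 (1994).

\end{thebibliography}

\end{document}
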